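\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ca}{\mathscr{C}}
\newcommand{\sig}{{\sigma(\g)}}
\newcommand{\sigZ}{{\sigma_0(\g)}}
\newcommand{\Li}{\Lambda^\infty}
\newcommand{\Di}{\operatorname{Deg}^\infty}
\newcommand{\zero}{\operatorname{zero}}
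\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tp}{\tilde p}
\newcommand{\lP}{\mathcal{P}}
\newcommand{\lQ}{\mathcal{Q}}
\newcommand{\rW}{\mathcal{W}}
\newcommand{\rES}{\mathcal{E}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rQ}{\mathsf{Q}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bnum}{\begin{enumerate}[label=\textup{(\roman*)}]}
\newcommand{\ee}{\end{enumerate}}

\title[Root systems from a periodic word]
{Root systems of quantum affine algebras\\ from a periodic word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ca_\g$ be the category of finite-dimensional integrable modules over a
quantum affine algebra $U_q'(\g)$, untwisted or twisted. Kashiwara, Kim, Oh and
Park proved that their invariant $\Li$ turns the fundamental modules of the
Hernandez-Leclerc subcategory $\Ca_\g^0$ into a finite simply-laced root system,
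whose root lattice labels the blocks. We give a short proof for all types at
once. Ordered by spectral parameter, the fundamental modules of $\Ca_\g^0$ spell
a periodic word in a simply-laced Dynkin diagram. A telescoping sum then
identifies $-\Li$ with the Gram matrix of the roots attached to this word.
No denominator formula, categorification theorem or Auslander-Reiten theory is
used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $U_q'(\g)$ be a quantum affine algebra, $\Ca_\g$ its category of
finite-dimensional integrable modules, and $\Ca_\g^0$ the Hernandez-Leclerc
subcategory (\cite{HL10}). The universal R-matrix assigns an integer $\Li(M,N)$
to each pair of simple modules (\cite{KKOP20}). Let $\rE(M)$ be the function
$\Li(M,-)$ on the set $\sig$ of fundamental modules. The functions $\rE(M)$ of
the simple modules of $\Ca_\g$ and of $\Ca_\g^0$ form sets $\rW$ and $\rW_0$, and
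those of the fundamental modules form subsets $\Delta$ and $\Delta_0$.
Kashiwara, Kim, Oh and Park (\cite{KKOP22}) proved the following.
\bnum
\item With respect to the form $-\Li$, the set $\Delta_0$ is an irreducible
simply-laced root system with root lattice $\rW_0$, of the type listed in
\eqref{Eq: table}. The set $\Delta$ is an orthogonal union of infinitely many
copies of $\Delta_0$.
\item The blocks of $\Ca_\g$ and $\Ca_\g^0$ are labeled by $\rW$ and $\rW_0$.
\ee
Their proof uses the categorification of a unipotent coordinate ring by a
subcategory of $\Ca_\g^0$, the denominators of the R-matrices between
fundamental modules, and a separate computation for each of the fourteen affine
families.

The closest later work is that of Fujita and Oh (\cite{FO21}). For
\emph{untwisted} $\g$, they express $-\Li$ as an inner product in a simply-laced
root lattice. They start from the formula for universal coefficients in
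\cite{FR99}, which involves the inverse of the quantum Cartan matrix, and they
compute this inverse by developing a theory of Q-data and twisted
Auslander-Reiten quivers, extending \cite{HL15}. That theory was categorified by
Canesin (\cite{Can25}). The blocks in untwisted types were first determined in
\cite{EM03,CM05}.

\smallskip
In this paper we prove (i) and (ii) for \emph{all} affine types by a direct
argument (Theorem~\ref{Thm: root system}, Corollary~\ref{Cor: W} and
Theorem~\ref{Thm: blocks}). It has three steps.

First, we order the fundamental modules in a component of $\sig$ by spectral
parameter, and color each by its orbit under the shift
$(i,a)\mapsto(i,q^{2d_i}a)$. The colors are the vertices of a simply-laced Dynkin
diagram, so we obtain a periodic sequence $(\gamma_k)_{k\in\Z}$ of simple roots.
In every type, the simple $\ell$-roots become
\[
A_k=\e_k+\sum_{k<t<k^+}(\gamma_t,\gamma_k)\,\e_t+\e_{k^+},
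\]
where $\e_k$ is the $k$-th fundamental $\ell$-weight and $k^+$ is the next
position with the color of $k$.

Second, we form the roots $\beta_k=s_{\gamma_1}\cdots s_{\gamma_{k-1}}\gamma_k$.
Every root occurs among them, and the $A_k$ generate the linear relations between
them.

Third, we consider the order at $z=1$ of the universal coefficient of the $l$-th
and the $k$-th fundamental module. As a function of $k$, it solves a triangular
recursion given by the $A_k$. By a telescoping sum, so does the function equal to
$(\beta_l,\beta_k)$, $1$, $0$ for $k<l$, $k=l$, $k>l$. Hence the two agree, and
letting $k\to-\infty$ gives $\Li=-(\beta_l,\beta_k)$.

\smallskip
We quote only general facts: the Drinfeld generators and the classification of
simple modules, the cyclicity and simplicity criteria for tensor products of
fundamental modules, the product formula for the universal R-matrix, and the
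first properties of $\Li$. They are stated in Section~\ref{Sec: prelim}, and none
of them refers to the root system to be constructed. From \cite{KKOP22} we use
definitions but no results.

Several ideas are borrowed. The computation of $\Li$ from the imaginary part of
the universal R-matrix follows \cite{FO21}. In untwisted types,
Theorem~\ref{Thm: formula} is a form of the Fujita-Oh formula, and our coloring
and the element $\tau$ correspond to their repetition quiver and generalized
Coxeter element. The relation $\beta(A_k)=0$ below is their additive property,
extended to other commutation classes in \cite{Can25}. The use of the triangular
half of a Cartan matrix to study a product of reflections goes back to Coxeter
(\cite{Cox51}), and the folding of $\ell$-weights in twisted types is due to
Hernandez (\cite{He10}). Our contribution is to read the word directly from the
$\ell$-roots and to solve the recursion by telescoping. This removes the
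intermediate theories and treats twisted types at no extra cost.

\smallskip
Section~\ref{Sec: prelim} collects the background. Section~\ref{Sec: word}
constructs the word and its roots. In Section~\ref{Sec: root system} we state the
formula for $\Li$ and deduce (i), and in Section~\ref{Sec: blocks} we deduce (ii).
The formula is proved in Section~\ref{Sec: proof}, which depends only on
Sections~\ref{Sec: prelim} and~\ref{Sec: word}.

\section{Preliminaries}\label{Sec: prelim}

\begin{convention}
The symbol $\delta(P)$ denotes the truth value, $1$ or $0$, of a statement $P$.
Weights of modules are classical weights.
\end{convention}

\subsection{Quantum affine algebras}
Let $\g$ be of affine type $\mathsf X_n^{(r)}$, with index set $I_0\sqcup\{0\}$.
We keep the normalizations of \cite{KKOP22}. Thus the base field $\kk$ is the
algebraic closure of $\C(q)$ in $\bigcup_m\C((q^{1/m}))$, the simple root
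$\alpha_0$ is the longest one in type $A_{2l}^{(2)}$, the invariant form
identifies the null root with the canonical central element, and
$q_i=q^{(\alpha_i,\alpha_i)/2}$. The coproduct is
$e_i\mapsto e_i\otimes K_i^{-1}+1\otimes e_i$,
$f_i\mapsto f_i\otimes1+K_i\otimes f_i$. The spectral shift $M_z$ of a module $M$
is obtained by multiplying $e_0$ by $z$ and $f_0$ by $z^{-1}$.

Let $J$ be the vertex set of the finite Dynkin diagram $\mathsf X_n$, so that
$|J|=n$. Let $\theta$ be its automorphism of order $r$ defining $\g$, and
$\omega$ a primitive $r$-th root of unity. Let $(b_{ij})_{i,j\in J}$ be the
symmetrized Cartan matrix of $\mathsf X_n$, scaled so that the largest of the
numbers $d_i:=b_{ii}/2$ is $1$. Put $d:=\min_i d_i\in\{1,\frac12,\frac13\}$.
If $r>1$, then $d=1$. For adjacent vertices $i\sim j$ we have
$b_{ij}=-\max(d_i,d_j)$, and we put $d_{ij}:=\min(d_i,d_j)$.

We identify $I_0$ with a connected set of representatives of the $\theta$-orbits
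in $J$. Put $m_i:=r$ if $\theta i=i$, and $m_i:=1$ otherwise. For $i,j\in I_0$ and
$m\ne0$, set
\[
B_{ij}(m):=\sum_{s=0}^{r-1}\omega^{ms}
\bigl(q^{mb_{i,\theta^sj}}-q^{-mb_{i,\theta^sj}}\bigr).
\]
This vanishes unless both $m_i$ and $m_j$ divide $m$.

The category $\Ca_\g$ consists of modules over the level zero quotient $U$ of
$U_q'(\g)$. The algebra $U$ is generated by the Drinfeld generators
$K_i^{\pm1}$, $H_{i,m}$, $X^\pm_{i,l}$, where $i\in I_0$, $l,m\in m_i\Z$ and
$m\ne0$ (\cite{Da12}; our $H_{i,m}$ is $q_i-q_i^{-1}$ times the usual one).
The $K_i^{\pm1}$ and $H_{i,m}$ generate a commutative algebra $U^0$, the element
$X^\pm_{i,l}$ has weight $\pm\alpha_i$, and
\begin{equation}\label{Eq: Drinfeld}
[H_{i,m},X^\pm_{j,l}]=\pm\frac{B_{ij}(m)}{m}X^\pm_{j,l+m},\qquad
[X^+_{i,k},X^-_{j,l}]
=\delta(i=j)\frac{\phi^+_{i,k+l}-\phi^-_{i,k+l}}{q_i-q_i^{-1}},
\end{equation}
where $\phi_i^\pm(u)=\sum_l\phi^\pm_{i,l}u^l
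=K_i^{\pm1}\exp\bigl(\pm\sum_{m>0}H_{i,\pm m}u^{\pm m}\bigr)$.
Hence $U=U^-U^0U^+$, with $U^\pm$ generated by the $X^\pm_{i,l}$.
The spectral shift by $z$ multiplies $H_{i,m}$ by $z^m$.

\subsection{\texorpdfstring{$\ell$-weights and $\ell$-roots}{l-weights and l-roots}}
Let $\sig$ be the set of orbits of $(i,a)\mapsto(\theta i,\omega a)$ on
$J\times\kk^\times$, and write $[i,a]$ for the orbit of $(i,a)$. The group
$\kk^\times$ acts on $\sig$ by $t[i,a]=[i,ta]$. For $Y\subset\sig$, put
$\lP_Y:=\bigoplus_{x\in Y}\Z\e_x$ and $\lP^+_Y:=\sum_{x\in Y}\Z_{\ge0}\e_x$.
We omit $Y$ when $Y=\sig$.

For $i\in I_0$ and $\lambda\in\lP$, define $\phi_i^\lambda(u)$, multiplicatively
in $\lambda$, by
\[
\phi_i^{\e_y}(u):=\prod_{a\,:\,(i,a)\in y}q^{d_i}\,
\frac{1-q^{-d_i}au}{1-q^{d_i}au}.
\]
We regard $\lambda$ as the character of $U^0$ that sends $\phi_i^+(u)$ and
$\phi_i^-(u)$ to the expansions of $\phi_i^\lambda(u)$ at $0$ and at $\infty$.
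Then $\wt\e_{[i,a]}$ is the level zero fundamental weight $\varpi_i$, and
\begin{equation}\label{Eq: H on e}
\ang{H_{i,m},\e_y}=\frac{q^{md_i}-q^{-md_i}}{m}\sum_{a\,:\,(i,a)\in y}a^m .
\end{equation}
The right-hand side vanishes if $m_i\nmid m$. Distinct elements of $\lP$ give
distinct characters. We write $M_\lambda$ for the generalized $\lambda$-eigenspace
of $U^0$ in $M$. A \emph{highest $\ell$-weight vector} is an eigenvector of $U^0$
killed by all $X^+_{i,l}$.

\begin{theorem}\label{Thm: basic}\hfill
\bnum
\item \textup{(\cite{CP95,CP98,He10})} The simple modules of $\Ca_\g$ are, without
repetition, the modules $L(\lambda)$ with $\lambda\in\lP^+$, where $L(\lambda)$ is
the simple module with a highest $\ell$-weight vector of $\ell$-weight $\lambda$.
\item \textup{(\cite{CP95,FR99,He10})} The tensor product of highest $\ell$-weight
vectors of $\ell$-weights $\lambda$ and $\mu$ is a highest $\ell$-weight vector of
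$\ell$-weight $\lambda+\mu$. The Grothendieck ring of $\Ca_\g$ is commutative.
\item \textup{(\cite[\S9]{Kas02})} Any tensor product of modules $V_x:=L(\e_x)$ can
be reordered so that it is generated by the tensor product of the highest
$\ell$-weight vectors.
\ee
\end{theorem}

The $V_x$ are exactly the fundamental modules $V(\varpi_i)_a$, and
$(V_x)_t\simeq V_{tx}$. So $\sig$ is the set denoted by the same symbol in
\cite{KKOP22}, up to a rescaling of the spectral parameter at each $i$, which will
play no role. For $\lambda=\sum_k\e_{y_k}\in\lP^+$, let $M(\lambda)$ be the tensor
product of the $V_{y_k}$, ordered as in (iii). It is generated by its
one-dimensional top weight space. Hence it is indecomposable and has $L(\lambda)$
as a composition factor exactly once.

For $x=[j,a]$, put $x^+:=[j,q^{2d_j}a]$ and define the \emph{simple $\ell$-root}
(\cite{FR99,He10})
\begin{equation}\label{Eq: A}
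A_x:=\e_x+\e_{x^+}-\sum_{i\in J,\ i\sim j}\ \sum_{t=1}^{d_j/d_{ij}}
\e_{[i,\,q^{(2t-1)d_{ij}}a]}.
\end{equation}
Let $\lQ^+:=\sum_x\Z_{\ge0}A_x$. For $i,j\in I_0$, we have
\begin{equation}\label{Eq: H on A}
\wt A_{[j,a]}=\alpha_j,\qquad
\ang{H_{i,m},A_{[j,a]}}=\frac{B_{ij}(m)}{m}\,(q^{d_j}a)^m .
\end{equation}
For $r=1$, the second formula comes from \eqref{Eq: H on e} by summing a geometric
progression. For $r>1$, one adds the same computation over the $r$ representatives
$(\theta^sj,\omega^sa)$.

The next lemma is due to Mukhin and Young (\cite{MY14}; see \cite{DM25} for twisted
types). We include a proof.

\begin{lemma}\label{Lem: MY}
For $M\in\Ca_\g$ and $\mu\in\lP$, we have
$X^\pm_{j,l}M_\mu\subset\sum_{a}M_{\mu\pm A_{[j,a]}}$. Consequently, all
$\ell$-weights of $M(\lambda)$ lie in $\lambda-\lQ^+$, and
$M=\bigoplus_{\mu\in\lP}M_\mu$ for every $M\in\Ca_\g$.
\end{lemma}

\begin{proof}
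By \eqref{Eq: Drinfeld}, the linear map $\kk[t^{\pm m_j}]\to\operatorname{End}(M)$,
$t^l\mapsto X^\pm_{j,l}$, intertwines multiplication by $\pm B_{ij}(m)t^m/m$ with
$\operatorname{ad}H_{i,m}$. Since $B_{jj}(\pm m_j)\ne0$, its kernel is an ideal of
finite codimension. Decompose the quotient into generalized eigenspaces of
$t^{m_j}$. By \eqref{Eq: H on A}, each of them consists of operators sending
$M_\mu$ to $M_{\mu\pm A_{[j,a]}}$ for some $a$. This proves the inclusion. The
second assertion follows from $U=U^-U^0U^+$, and the third from the second, applied
to the composition factors of $M$.
\end{proof}

\subsection{R-matrices and the invariant \texorpdfstring{$\Li$}{Lambda}}
Let $\mathcal R$ be the universal R-matrix with first leg in the positive and second
leg in the negative Borel subalgebra, conjugating the coproduct into its opposite.
The morphism $R^{\mathrm{univ}}_{M,N_z}$ of \cite{KKOP20,KKOP22} is
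$u\otimes v\mapsto\mathcal R^{-1}(v\otimes u)$. We need the following product
formula (\cite{KT92,Da98} for $r=1$, and \cite[\S5.3, \S\S7.1--7.3]{Da00} in
general). The Chevalley generators of \cite{Da00} are our $e_iK_i$ and
$K_i^{-1}f_i$.

\begin{theorem}\label{Thm: Damiani}
For $m>0$, let $I_m:=\{i\in I_0\mid m\in m_i\Z\}$. The Hopf pairing of $H_{i,m}$
with $H_{j,-m}$ is $-B_{ij}(m)/m$, and the matrix $(B_{ij}(m))_{i,j\in I_m}$ has an
inverse $(\widetilde B_{ij}(m))$. The element $\mathcal R$ is an ordered product of
the following factors:
\bnum
\item a Cartan factor, which acts by a constant on each tensor product of weight
spaces;
\item for each positive real root $\alpha$, a power series with constant term $1$
in the tensor product $E_\alpha\otimes F_\alpha$ of root vectors of weights
$\alpha$ and $-\alpha$;
\item $\exp\bigl(-\sum_{m>0}m\sum_{i,j\in I_m}
\widetilde B_{ij}(m)\,H_{j,m}\otimes H_{i,-m}\bigr)$.
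\ee
\end{theorem}

Let $u$ and $v$ be highest $\ell$-weight vectors of $M=L(\lambda)$ and $N=L(\mu)$.
The \emph{universal coefficient} $a_{M,N}(z)$ is the eigenvalue of $\mathcal R^{-1}$
on $v\otimes u\in N_z\otimes M$. The classical part of a real root $\alpha$ is
positive or negative, so $E_\alpha v=0$ or $F_\alpha u=0$. Hence $a_{M,N}(z)$ is a
non-zero constant times
\begin{equation}\label{Eq: a}
a_{\lambda,\mu}(z):=\exp\Bigl(\sum_{m>0}mz^m\sum_{i,j\in I_m}
\ang{H_{i,-m},\lambda}\,\widetilde B_{ij}(m)\,\ang{H_{j,m},\mu}\Bigr).
\end{equation}
This expression is defined for all $\lambda,\mu\in\lP$, and it is multiplicative in
each of them.

Let $\tp:=q^{2h^\vee}$, where $h^\vee\in\Z_{>0}$ is the dual Coxeter number of
$\g$, and let $\varphi(z):=\prod_{s\ge0}(1-\tp^sz)$. Let $\mathcal G$ be the group of
finite products $f=cz^m\prod_{a\in\kk^\times}\varphi(az)^{\eta_a}$ with
$c\in\kk^\times$ and $m,\eta_a\in\Z$. For such $f$ and $t\in\kk^\times$, put
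\[
\Di f:=\sum_{a\in\tp^{\Z}}\eta_a,\qquad
\zero_{z=t}f:=\sum_{a\,:\,at\in\tp^{\Z_{\le0}}}\eta_a .
\]
The second number is the order of the infinite product $f$ at $z=t$. It is the usual
order when $f$ is rational. Directly from the definitions,
\begin{equation}\label{Eq: zero}
\zero_{z=q^p}f=0\quad(p\gg0),\qquad
\zero_{z=\tp^{-s}}f=\Di f\quad(s\in\Z,\ s\gg0).
\end{equation}

For simple modules $M$ and $N$, let $d_{M,N}(z)$ be the denominator of the normalized
R-matrix $a_{M,N}(z)^{-1}R^{\mathrm{univ}}_{M,N_z}$, and let $\mathfrak d(M,N)$ be the
order of $d_{M,N}(z)d_{N,M}(z^{-1})$ at $z=1$. Let $\mathscr D$ be the right dual
functor.

\begin{proposition}[{\cite[\S3]{KKOP20}}]\label{Prop: Li}
For simple modules $M$ and $N$, we have $a_{M,N}(z)\in\mathcal G$ and
\[
\Li(M,N)=-\Di a_{M,N}(z)=\sum_{k\in\Z}(-1)^k\,\mathfrak d(M,\mathscr D^kN).
\]
\end{proposition}

The reader may take the first equality as the definition of $\Li$. The second is used
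only in Proposition~\ref{Prop: component}.

\subsection{The Hernandez-Leclerc category}\label{Sec: HL}
Join $x,y\in\sig$ when $\mathfrak d(V_x,V_y)>0$. This happens if and only if
$V_x\otimes V_y$ is not simple (\cite{AK97}, \cite[\S9]{Kas02}). Fix a connected
component $\sigZ$ of the resulting graph. The category $\Ca_\g^0$ is generated by the
$V_x$ with $x\in\sigZ$ under tensor products, subquotients and extensions.

The dual $\mathscr DV_x$ is a fundamental module $V_{x^*}$, and the trivial module
$L(0)$ is a composition factor of $V_x\otimes V_{x^*}$. In particular, $x$ and $x^*$ lie
in the same component.

\section{A periodic word}\label{Sec: word}

This section is combinatorial. We arrange $\sig$ into copies of a word, and we study the
roots attached to that word.

\subsection{Construction of the word}
Since the Dynkin diagram $\mathsf X_n$ is a tree, we can choose $\xi\colon J\to\Q$ with
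$|\xi_i-\xi_j|=d_{ij}$ whenever $i\sim j$. Put
\[
S:=\{(i,q^p)\mid i\in J,\ p\in\xi_i+2d\Z\}.
\]
The distinct translates $tS$ partition $J\times\kk^\times$. For $0<s<r$, the map
$(i,a)\mapsto(\theta^si,\omega^sa)$ sends $S$ to $\omega^sS$ or $\omega^sqS$, both of
which are disjoint from $S$. Therefore $S$ embeds into $\sig$, and
\begin{equation}\label{Eq: translates}
\sig=\bigsqcup_{t\in T}tS
\end{equation}
for a subset $T\subset\kk^\times$ containing $1$. The set $T$ is infinite, because $S$ is
countable and $\sig$ is not.

The \emph{color} of an element of $S$ is its orbit under the bijection $x\mapsto x^+$.
Let $\Gamma$ be the graph on the set of colors in which the colors of $(i,q^p)$ and
$(j,q^{p'})$ are adjacent when
\begin{equation}\label{Eq: adjacent}
i\sim j\quad\text{and}\quad p'-p\text{ is an odd multiple of }d_{ij}.
\end{equation}
This is well defined, since $d_i$ and $d_j$ are multiples of $d_{ij}$.

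\begin{lemma}\label{Lem: Gamma}
The graph $\Gamma$ is the simply-laced Dynkin diagram of the following type.
\begin{equation}\label{Eq: table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|c|c|}
\hline
\g&\mathsf X_n^{(r)}\ (\mathsf X=A,D,E)&B_n^{(1)}&C_n^{(1)}&F_4^{(1)}&G_2^{(1)}\\
\hline
\Gamma&\mathsf X_n&A_{2n-1}&D_{n+1}&E_6&D_4\\
\hline
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
There are $d_i/d$ colors over $i\in J$. Let $i\sim j$. If $d_{ij}=d$, then
\eqref{Eq: adjacent} holds for all elements of $S$ over $i$ and $j$. Otherwise
$d_i=d_j=1$, and \eqref{Eq: adjacent} matches the colors over $i$ bijectively with those
over $j$. So $\Gamma=\mathsf X_n$ when $d=1$. When $d<1$, the graph $\Gamma$ consists of
the subdiagram of short vertices and $1/d$ copies of the subdiagram of long vertices, each
copy attached by a simple edge in place of the multiple one.
\end{proof}

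Let $\Phi\subset\rQ$ be the root system and the root lattice of $\Gamma$, with
$(\alpha,\alpha)=2$ for $\alpha\in\Phi$. Enumerate $S=\{x_k\}_{k\in\Z}$ by increasing
exponent $p$, breaking ties by a fixed order on $J$. Let $\gamma_k$ be the simple root
given by the color of $x_k$, and $s_k$ its reflection. Let $k^+$ be the least $l>k$ with
$\gamma_l=\gamma_k$, so that $x_{k^+}=(x_k)^+$. We abbreviate $\e_k:=\e_{x_k}$ and
$A_k:=A_{x_k}$.

\begin{lemma}\label{Lem: A}\hfill
\bnum
\item We have $A_k=\e_k+\sum_{k<t<k^+}(\gamma_t,\gamma_k)\,\e_t+\e_{k^+}$.
\item A non-zero finite sum $\sum_kc_kA_k$ with all $c_k\ge0$ has at least two positive
coefficients in the basis $\{\e_t\}$.
\ee
\end{lemma}

\begin{proof}
By \eqref{Eq: adjacent}, the terms subtracted in \eqref{Eq: A} are exactly the elements of
$S$ whose color is adjacent to that of $x$ and whose exponent lies between those of $x$ and
$x^+$. Elements of adjacent colors never have equal exponents. This gives (i). For (ii),
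take the least $k$ and the greatest $k^+$ among the indices $k$ with $c_k>0$.
\end{proof}

Part (ii) is a variant of the right-negativity argument of \cite{FM01}.

\subsection{The roots of the word}
Define elements $w_k$ of the Weyl group of $\Gamma$ and roots $\beta_k$, for all $k\in\Z$,
by
\[
w_0=1,\qquad w_k=w_{k-1}s_k,\qquad\beta_k:=w_{k-1}\gamma_k=-w_k\gamma_k .
\]
We have $w_t\gamma_k=w_{t-1}\gamma_k-(\gamma_t,\gamma_k)\beta_t$. Summing over $k<t<l$
gives the identity on which the paper rests:
\begin{equation}\label{Eq: telescope}
\beta_k+\sum_{k<t<l}(\gamma_t,\gamma_k)\,\beta_t=-w_{l-1}\gamma_k\qquad(k<l).
\end{equation}

\begin{lemma}\label{Lem: kernel}
The kernel of the homomorphism $\beta\colon\lP_S\to\rQ$, $\e_k\mapsto\beta_k$, is generated
by the $A_k$.
\end{lemma}

\begin{proof}
For $l=k^+$, the right-hand side of \eqref{Eq: telescope} is $-\beta_{k^+}$. Hence
$\beta(A_k)=0$.

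Conversely, let $\beta(\nu)=0$, and choose $k_0$ smaller than all indices occurring in
$\nu$. Use the $A_k$ with $k>k_0$ to eliminate the $\e_{k^+}$, from the top down. We may then
assume that $\nu$ involves only indices $l$ at which a color occurs for the first time after
$k_0$. The corresponding $\beta_l$ are linearly independent, because
$w_{k_0}^{-1}\beta_l\in\gamma_l+\sum_{k_0<t<l}\Z\gamma_t$. Thus $\nu=0$.
\end{proof}

The proof of the next lemma is the standard argument for twisted Coxeter elements
(cf.\ \cite[\S7]{Sp74}).

\begin{lemma}\label{Lem: all roots}
There is an automorphism $\tau$ of $\Phi$ such that
$\beta(\e_{q^{2d}x})=\tau\beta(\e_x)$ for all $x\in S$. Moreover,
$\{\beta_k\mid k\in\Z\}=\Phi$.
\end{lemma}

\begin{proof}
Multiplication by $q^{2d}$ sends $x_k$ to $x_{k+n}$. It induces an automorphism $\varrho$ of
$\Gamma$ whose orbits are the fibers over $J$. Thus $\gamma_{k+n}=\varrho\gamma_k$, and
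$\gamma_1,\dots,\gamma_n$ represent the $\varrho$-orbits of simple roots, each once. Put
$\tau:=s_1\cdots s_n\varrho$. Induction on $|k|$ gives $w_{k+n}=\tau w_k\varrho^{-1}$, and
hence $\beta_{k+n}=\tau\beta_k$.

We claim that $\tau v=v$ implies $v=0$. Indeed, it gives
\[
\varrho v=s_n\cdots s_1v=v-\sum_{k=1}^nc_k\gamma_k,\qquad
c_k:=(\gamma_k,s_{k-1}\cdots s_1v).
\]
In the basis of simple roots, $v$ and $\varrho v$ have the same sum of coordinates over each
$\varrho$-orbit. So all $c_k$ vanish. It follows that $\varrho v=v$ and that $v$ is orthogonal
to $\gamma_1,\dots,\gamma_n$. Then $v$ is orthogonal to all simple roots, and $v=0$.

Now let $\alpha\in\Phi$. By the claim, its $\tau$-orbit sums to zero, so the periodic sequence
$\tau^{-m}\alpha$ contains both positive and negative roots. The root
$w_{mn}^{-1}\alpha=\varrho^m\tau^{-m}\alpha$ has the sign of $\tau^{-m}\alpha$. Hence there is
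a $k$ such that $w_{k-1}^{-1}\alpha$ is positive and $w_k^{-1}\alpha=s_kw_{k-1}^{-1}\alpha$ is
negative. This forces $w_{k-1}^{-1}\alpha=\gamma_k$, that is, $\alpha=\beta_k$.
\end{proof}

\begin{example}
In type $B_2^{(1)}$, the diagram $\Gamma$ is $A_3$. Let $c$ be its middle simple root and $a,b$
the outer ones. The word repeats $c,a,c,b$. The roots $\beta_1,\dots,\beta_6$ are
$c$, $a+c$, $a$, $a+b+c$, $b+c$, $b$, and $\beta_{k+6}=-\beta_k$.
\end{example}

Let $\rQ^{\oplus T}$ be the orthogonal direct sum of copies of $\rQ$ indexed by $T$, and identify
$\rQ$ with the copy indexed by $1$. Using \eqref{Eq: translates}, we extend $\beta$ to
\[
\beta\colon\lP\longrightarrow\rQ^{\oplus T}
\]
by sending $\e_{tx_k}$ to $\beta_k$ in the copy indexed by $t$. The lemmas of this section apply
to each translate $tS$.

\section{Root systems attached to \texorpdfstring{$\Ca_\g$}{Cg}}\label{Sec: root system}

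The results of this section follow from one formula, which is proved in
Section~\ref{Sec: proof}.

\begin{theorem}\label{Thm: formula}
For all $\lambda,\mu\in\lP^+$, we have
$\Li\bigl(L(\lambda),L(\mu)\bigr)=-\bigl(\beta(\lambda),\beta(\mu)\bigr)$.
\end{theorem}

We first compare $S$ with $\sigZ$, which was defined by poles of R-matrices.

\begin{proposition}\label{Prop: component}
The connected components of $\sig$ are the translates $tS$. The simple modules of $\Ca_\g^0$ are
the $L(\lambda)$ with $\lambda\in\lP^+_{\sigZ}$.
\end{proposition}

\begin{proof}
Let $L(\mu)$ be a composition factor of $M(\lambda)$. Then $\lambda-\mu\in\lQ^+$ by
Lemma~\ref{Lem: MY}, and $\mu$ has non-negative coefficients. By Lemma~\ref{Lem: A}(ii),
\begin{equation}\label{Eq: rigid}
\text{$\mu$ agrees with $\lambda$ on each $tS$ on which $\lambda$ has at most one non-zero
coefficient.}
\end{equation}
In particular, if $x$ and $y$ lie in different translates, then $V_x\otimes V_y$ is simple. So
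every component is contained in a translate.

Components are stable under duality. Hence, if $x$ and $y$ lie in different components, then
$\Li(V_x,V_y)=0$ by Proposition~\ref{Prop: Li}, and $\beta(\e_x)\perp\beta(\e_y)$ by
Theorem~\ref{Thm: formula}. If a translate contained two components, Lemma~\ref{Lem: all roots}
would split $\Phi$ into two non-empty orthogonal subsets. This is impossible, since $\Gamma$ is
connected.

Finally, the simple modules of $\Ca_\g^0$ are the composition factors of the $M(\lambda)$ with
$\lambda\in\lP^+_{\sigZ}$. The second assertion therefore follows from \eqref{Eq: rigid}.
\end{proof}

All translates play the same role, so we assume from now on that $\sigZ=S$. For a simple module
$M$, define $\rE(M)\colon\sig\to\Z$ by $\rE(M)(x):=\Li(M,V_x)$. Following \cite{KKOP22}, put
\begin{align*}
\rW&:=\{\rE(M)\mid M\in\Ca_\g\text{ simple}\},&\Delta&:=\{\rE(V_x)\mid x\in\sig\},\\
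\rW_0&:=\{\rE(M)\mid M\in\Ca_\g^0\text{ simple}\},&\Delta_0&:=\{\rE(V_x)\mid x\in\sigZ\}.
\end{align*}
We can now prove the main theorem of that paper, \cite[Theorem~3.6]{KKOP22}.

\begin{theorem}\label{Thm: root system}
The sets $\rW$ and $\rW_0$ are groups under addition, and $(\rE(M),\rE(N)):=-\Li(M,N)$ defines a
symmetric bilinear form on $\rW$. Put $\rES_0:=\R\otimes_\Z\rW_0$.
\bnum
\item $\Delta_0$ is an irreducible simply-laced root system in $\rES_0$, with root lattice $\rW_0$
and with the Dynkin diagram $\Gamma$ of \eqref{Eq: table}.
\item The form is positive definite on $\rES_0$. Every $\alpha\in\Delta_0$ satisfies
$(\alpha,\alpha)=2$, and the reflection $v\mapsto v-(\alpha,v)\alpha$ preserves $\Delta_0$ and the
form.
\ee
\end{theorem}

\begin{proof}
For $v\in\rQ^{\oplus T}$, let $\iota(v)$ be the function $x\mapsto-(v,\beta(\e_x))$ on $\sig$.
By Lemma~\ref{Lem: all roots}, the $\beta(\e_x)$ with $x\in tS$ are exactly the roots in the copy
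of $\rQ$ indexed by $t$. Hence the additive map $\iota$ is injective. Since $\Phi=-\Phi$, we also
have $\beta(\lP^+)=\rQ^{\oplus T}$ and $\beta(\lP_S^+)=\rQ$.

Theorem~\ref{Thm: formula} gives $\rE(L(\lambda))=\iota(\beta(\lambda))$. Together with
Proposition~\ref{Prop: component}, this shows that $\iota$ restricts to bijections
\[
\rQ^{\oplus T}\xrightarrow{\ \sim\ }\rW,\qquad
\rQ\xrightarrow{\ \sim\ }\rW_0,\qquad
\Phi\xrightarrow{\ \sim\ }\Delta_0 .
\]
By Theorem~\ref{Thm: formula} again, it carries the inner product to $-\Li$. All assertions follow.
\end{proof}

The same isometry $\iota$ gives \cite[Corollary~3.7]{KKOP22}.

\begin{corollary}\label{Cor: W}
The pair $(\rW,\Delta)$ is the orthogonal direct sum of the spectral shifts of $(\rW_0,\Delta_0)$
by the elements of the infinite set $T$. Each summand is isometric to $(\rW_0,\Delta_0)$.
\end{corollary}

\section{Blocks of \texorpdfstring{$\Ca_\g$}{Cg}}\label{Sec: blocks}

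A \emph{block} of an abelian category is a non-zero direct summand that has no non-trivial direct
sum decomposition. For $\alpha\in\rW$, let $\Ca_{\g,\alpha}\subset\Ca_\g$ be the full subcategory of
modules all of whose composition factors $L$ satisfy $\rE(L)=\alpha$. As in
\cite{EM03,CM05,KKOP22}, we link simple modules through tensor products of fundamental modules. The
following known rank one fact is the first case of the T-system.

\begin{lemma}\label{Lem: T}
For $x\in\sig$, the module $L(\e_x+\e_{x^+}-A_x)$ is a composition factor of $V_x\otimes V_{x^+}$.
\end{lemma}

\begin{proof}
Write $x=[i,a]$ with $i\in I_0$, and put $\lambda:=\e_x+\e_{x^+}$ and $c:=q^{3d_i}a$. Then
\[
\phi_i^\lambda(u)=q^{2d_im_i}\,\frac{1-(q^{-d_i}au)^{m_i}}{1-(cu)^{m_i}},
\]
and the two expansions of this function differ by a multiple of $\sum_{l\in m_i\Z}(cu)^l$. Let
$v\in L(\lambda)$ be a highest $\ell$-weight vector. By \eqref{Eq: Drinfeld}, the vector
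$X^-_{i,l}v-c^lX^-_{i,0}v$ is killed by all $X^+_{j,k}$, so it is zero. Hence the weight
$2\varpi_i-\alpha_i$ has multiplicity at most one in $L(\lambda)$.

This weight has multiplicity at least two in $V_x\otimes V_{x^+}$, so it occurs in a composition
factor $L(\mu)$ with $\mu\ne\lambda$. Lemma~\ref{Lem: MY} and a comparison of weights give
$\mu=\lambda-A_y$ for a single $y$. Since $\mu\in\lP^+$, we have $\{y,y^+\}=\{x,x^+\}$, and so $y=x$.
\end{proof}

\begin{theorem}\label{Thm: blocks}
The decompositions of $\Ca_\g$ and $\Ca_\g^0$ into blocks are
\[
\Ca_\g=\bigoplus_{\alpha\in\rW}\Ca_{\g,\alpha}\qquad\text{and}\qquad
\Ca_\g^0=\bigoplus_{\alpha\in\rW_0}\bigl(\Ca_{\g,\alpha}\cap\Ca_\g^0\bigr).
\]
\end{theorem}

\begin{proof}
Let $M\in\Ca_\g$ and $v\in\rQ^{\oplus T}$. By Lemmas~\ref{Lem: MY} and~\ref{Lem: kernel}, the space
$\bigoplus_{\beta(\mu)=v}M_\mu$ is a submodule. It belongs to $\Ca_{\g,\iota(v)}$, and $M$ is the direct
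sum of these submodules. This proves both decompositions. The summands are non-zero by the definition
of $\rW$ and $\rW_0$.

It remains to show that they are indecomposable. Let $(\Ca,Y)$ be $(\Ca_\g,\sig)$ or $(\Ca_\g^0,S)$. For
$\lambda,\mu\in\lP_Y^+$, write $\lambda\approx\mu$ if, for every $\nu\in\lP_Y^+$, no direct sum
decomposition of $\Ca$ separates $L(\lambda+\nu)$ from $L(\mu+\nu)$. This is an equivalence relation
compatible with addition, so $G:=\lP_Y^+/{\approx}$ is a commutative monoid.

Suppose that $L(\mu)$ is a composition factor of $M(\lambda)$. By Theorem~\ref{Thm: basic}(ii),
$L(\mu+\nu)$ is a composition factor of $L(\mu)\otimes L(\nu)$, and hence of the indecomposable module
$M(\lambda+\nu)$. Thus $\lambda\approx\mu$. By Section~\ref{Sec: HL} and Lemma~\ref{Lem: T}, we obtain
\[
\e_x+\e_{x^*}\approx0,\qquad\e_x+\e_{x^+}\approx\e_x+\e_{x^+}-A_x\qquad(x\in Y).
\]
The first relation shows that $G$ is a group, so the quotient map extends to a homomorphism
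$\lP_Y\to G$. By the second, this homomorphism kills every $A_x$ with $x\in Y$. By
Lemma~\ref{Lem: kernel}, $\beta(\lambda)=\beta(\mu)$ therefore implies $\lambda\approx\mu$. So no
decomposition of $\Ca$ separates two simple modules with the same value of $\rE$.
\end{proof}

\begin{remark}
This is \cite[Corollary~4.15]{KKOP22}, where the summands of $\Ca_\g^0$ are written $\Ca_{\g,\alpha}$.
The intersection with $\Ca_\g^0$ has to be understood there: for $x\notin\sigZ$, the module
$L(\e_x+\e_{x^*})$ lies in $\Ca_{\g,0}$ but not in $\Ca_\g^0$.
\end{remark}

\section{Proof of Theorem \ref{Thm: formula}}\label{Sec: proof}

\subsection{A recursion for universal coefficients}
By Proposition~\ref{Prop: Li} and multiplicativity, $a_{\lambda,\mu}(z)\in\mathcal G$ for all
$\lambda,\mu\in\lP$. For $y\in\sig$, define an additive function $\kappa_y\colon\lP\to\Z$ by
\[
\kappa_y(\mu):=\zero_{z=1}a_{\e_y,\mu}(z).
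\]
By \eqref{Eq: H on e} and \eqref{Eq: a}, we have $a_{\e_y,\e_{tx}}(z)=a_{\e_y,\e_x}(tz)$. So
\eqref{Eq: zero} gives
\begin{equation}\label{Eq: limits}
\kappa_y(\e_k)=0\quad(k\gg0),\qquad
\kappa_y(\e_{\tp^{-s}x})=-\Li(V_y,V_x)\quad(s\gg0).
\end{equation}

\begin{lemma}\label{Lem: recursion}
For $x,y\in\sig$, we have $\kappa_y(A_x)=\delta(y=x)-\delta(y=x^+)$.
\end{lemma}

\begin{proof}
Write $x=[j,a]$ with $j\in I_0$, and substitute \eqref{Eq: H on A} into \eqref{Eq: a}. The matrix $B(m)$
cancels against its inverse. Using \eqref{Eq: H on e}, we get
\[
a_{\e_y,A_x}(z)
=\exp\Bigl(\sum_{m\in m_j\Z_{>0}}\ang{H_{j,-m},\e_y}\,(q^{d_j}az)^m\Bigr)
=\prod_{b\,:\,(j,b)\in y}\frac{1-az/b}{1-q^{2d_j}az/b}.
\]
Now take the order at $z=1$.
\end{proof}

\subsection{Solution of the recursion}

\begin{proposition}\label{Prop: order}
If $y\notin S$, then $\kappa_y$ vanishes on $\lP_S$. If $y=x_l\in S$, then
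\begin{equation}\label{Eq: order}
\kappa_y(\e_k)=\delta(k=l)+\delta(k<l)\,(\beta_l,\beta_k)\qquad(k\in\Z).
\end{equation}
\end{proposition}

\begin{proof}
We have $A_k\in\e_k+\sum_{t>k}\Z\e_t$. By descending induction, an additive function on $\lP_S$ that kills
$\e_k$ for $k\gg0$ is therefore determined by its values on the $A_k$. In view of \eqref{Eq: limits} and
Lemma~\ref{Lem: recursion}, this settles the case $y\notin S$. For $y=x_l$, it remains to check that the
additive function $\kappa'$ defined by the right-hand side of \eqref{Eq: order} satisfies
$\kappa'(A_k)=\delta(l=k)-\delta(l=k^+)$.

Write $A_k=\sum_tc_t\e_t$ as in Lemma~\ref{Lem: A}(i). If $k<l\le k^+$, then
$\sum_{t<l}c_t\beta_t=-w_{l-1}\gamma_k$ by \eqref{Eq: telescope}. For all other $l$ this sum is zero, since
it has no non-zero term or equals $\beta(A_k)$. As $\beta_l=w_{l-1}\gamma_l$, we obtain
\[
\kappa'(A_k)=c_l+\Bigl(\beta_l,\sum_{t<l}c_t\beta_t\Bigr)
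=c_l-\delta(k<l\le k^+)\,(\gamma_l,\gamma_k).
\]
This equals $1$ for $l=k$, equals $1-2=-1$ for $l=k^+$, and vanishes otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: formula}]
By Proposition~\ref{Prop: Li} and \eqref{Eq: a}, both sides are additive in $\lambda$ and in $\mu$. So let
$\lambda=\e_y$ and $\mu=\e_x$. Since $a_{\e_{ty},\e_{tx}}=a_{\e_y,\e_x}$, we may assume $x\in S$.

If $y\notin S$, both sides vanish, by \eqref{Eq: limits} and Proposition~\ref{Prop: order}. Let $y\in S$, and
let $s$ be a large multiple of the order of $\tau$. Since $\tp$ is a positive integral power of $q^{2d}$, the
element $\tp^{-s}x$ lies in $S$ and precedes $y$, and $\beta(\e_{\tp^{-s}x})=\beta(\e_x)$ by
Lemma~\ref{Lem: all roots}. Now \eqref{Eq: limits} and \eqref{Eq: order} give
\[
-\Li(V_y,V_x)=\kappa_y(\e_{\tp^{-s}x})=\bigl(\beta(\e_y),\beta(\e_x)\bigr).\qedhere
\]
\end{proof}

\end{document}
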